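\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\Sp{\mathbb S}
\def\CR{\mathcal R}
\def\CX{\mathcal X}
\def\CP{\mathcal P}
\def\CN{\mathcal N}
\def\CO{\mathcal O}
\def\tG{\widetilde G}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random equations in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20P05; secondary 20F70, 20H20, 11G50, 60B15}
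\keywords{linear groups, equations, asymptotic density, random groups, Tits alternative, heights}

\begin{abstract}
Let $G$ be a finitely generated linear group over an arbitrary field, and let $SAT(G,k)$ be the set of equations in $k$ variables that have a solution in $G$. We prove a Tits alternative for random equations. If $G$ is not virtually solvable, then $SAT(G,k)$ is exponentially negligible for every $k$. If $G$ is virtually solvable, then the lower asymptotic density of $SAT(G,k)$ tends to $1$ as $k\to\infty$. The first statement comes from a more general one: a random element of a finitely generated group survives under all homomorphisms to $G$ with non-virtually solvable image simultaneously. In particular, for fixed $d$, every representation of a random one-relator group in $\GL_d(\Z)$ has virtually solvable image, whatever the number of generators.
\end{abstract}

\maketitle

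\section{Introduction}

This paper concerns the probability that a random equation over a finitely generated linear group $G$ can be solved in $G$. If $G$ is not virtually solvable, we show that this probability decays exponentially with the length of the equation, for any fixed number of variables. If $G$ is virtually solvable, we show that it is close to $1$ once there are enough variables.

The question was raised by Gilman, Myasnikov and Roman'kov \cite{GMR1}. They computed the density of satisfiable equations over free abelian groups and estimated it over nilpotent groups. For free groups they proved in \cite{GMR2} that the density is zero in one variable, and they studied split equations $v(x_1,\dots,x_k)=g$. Split equations over surface groups are treated in \cite{ACV}, and systems over free abelian groups in \cite{Me}; see also the survey \cite{Ro}. These results do not reach general equations in several variables over a group such as $\SL_3(\Z)$.

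A related line of work deals with representations of random groups. Kozma and Lubotzky \cite{KL} rule out representations of bounded degree with infinite image when there are many relators. With one relator, complex representations are plentiful. Their varieties have been described, under GRH, by Becker, Breuillard and Varj\'u (see \cite{BGl}). Likewise, over a compact connected Lie group every equation with a non-zero exponent sum is solvable \cite{GR}. So the obstruction we need is arithmetic: we must show that certain varieties of large dimension have no integral points.

For a single representation much is known. Aoun \cite{Ao} proved that random subgroups of non-virtually solvable linear groups are free. The uniform Tits alternative \cite{BGe,Br} and the work of Becker and Breuillard \cite{BB} give an exponential bound, independent of the representation, for the probability that a random word is killed by it. There are infinitely many representations, however, so these bounds cannot be summed. The main task of this paper is to control all of them at once.

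\subsection{Asymptotic densities}

Let $\Gamma$ be a group with a finite generating set. We write $|g|$ for word length, and $B_L$, $\Sp_L$ for the ball and the sphere of radius $L$. For $Z\subseteq\Gamma$ put
$$\rho_L(Z)=\frac{|Z\cap B_L|}{|B_L|},\qquad \underline\rho(Z)=\liminf_{L\to\infty}\rho_L(Z).$$
The set $Z$ is {\em exponentially negligible} if $\rho_L(Z)=O(2^{-cL})$ for some $c>0$. In a group of exponential growth it suffices to check this on spheres.

A probability measure $\mu$ on $\Gamma$ is {\em admissible} if its support generates $\Gamma$ as a group and $\sum\mu(g)2^{c|g|}<\infty$ for some $c>0$. We denote by $w_t=s_1\cdots s_t$ the random walk whose increments $s_i$ are independent with law $\mu$. All logarithms are to base $2$.

\subsection{Random equations over groups}

Let $X=\{x_1,\dots,x_k\}$. In \cite{GMR1} the space of equations over $G$ is the free product $G*F(X)$. One may also regard an equation as a word in $X$ and the generators of $G$. To cover both conventions, fix a group $\tG$ with a finite generating set $A$ and an epimorphism $\tG\to G$, and put
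$$G_X=\tG*F(X),$$
with the word length given by $A\cup X$. The two conventions are $\tG=G$ and $\tG=F(A)$. A {\em solution} of $w\in G_X$ is a homomorphism $G_X\to G$ that extends $\tG\to G$ and kills $w$. The set of $w$ having a solution is $SAT(G,k)$. We use word length for all groups, whereas in \cite{GMR1} nilpotent equations are measured by Malcev coordinates.

\subsection{Survey of results}

The following alternative combines Corollary \ref{co:sat} and Theorem \ref{th:solvable}.

\begin{theorem}\label{th:A}
Let $G$ be a finitely generated linear group over any field.
\begin{itemize}
\item[1)] If $G$ is not virtually solvable, then $SAT(G,k)$ is exponentially negligible for every $k\ge1$.
\item[2)] If $G$ is virtually solvable, then $\underline\rho(SAT(G,k))\to1$ as $k\to\infty$.
\end{itemize}
\end{theorem}

Part 1) is deduced from the main result of Section \ref{se:non}.

\begin{theorem}\label{th:B}
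Let $\mu$ be an admissible measure on a finitely generated group $\Gamma$, and let $G$ be a finitely generated linear group. There is $c>0$ such that, with probability $1-O(2^{-cL})$, the following holds simultaneously for all homomorphisms $\varphi:\Gamma\to G$ whose image is not virtually solvable:
\begin{itemize}
\item[1)] $\varphi(w_L)\notin\varphi(B_{cL})$;
\item[2)] if $\mu$ is symmetric and $w_L'$ is an independent copy of $w_L$, then $\varphi(w_L)$ and $\varphi(w_L')$ generate a free group of rank $2$.
\end{itemize}
\end{theorem}

Consequently, every homomorphism from a random one-relator group to $G$ has virtually solvable image (Corollary \ref{co:sat}). Also, a single word $w$ detects virtual solvability: $w(g_1,\dots,g_n)=1$ in $G$ exactly when $\langle g_1,\dots,g_n\rangle$ is virtually solvable (Corollary \ref{co:word}).

To prove Theorem \ref{th:B} we pass to $S$-integral representations. Each of these, rescaled by its height, defines a seminorm on a polynomial ring that satisfies Liouville's inequality. The main new tool is Proposition \ref{pr:approx}. It shows that every such seminorm is approximated, at one of boundedly many scales, by a member of a short list. A union bound over the lists is then possible, and the avalanche principle leads from that scale to the whole word.

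The proof of Proposition \ref{pr:approx} is an energy decrement argument, as in Szemer\'edi's regularity lemma. The energy is suggested by Fekete's use of the transfinite diameter \cite{Fe}. The avalanche principle is due to Goldstein and Schlag \cite{GS}. Specializing to global fields and working at a place that carries much of the height are ideas from the uniform Tits alternative \cite{BGe,Br}. Section \ref{ss:one} adapts classical arguments on random matrix products (see \cite{BQ}) so as to be uniform in the height.

Section \ref{se:solv} proves part 2) of Theorem \ref{th:A} for all finitely generated virtually nilpotent-by-abelian groups, linear or not. It uses Fox derivatives and Hal\'asz's method \cite{Ha}. We do not determine the density for these groups when $k$ is small.

\section{Equations in non-virtually solvable linear groups}\label{se:non}

In this section we prove Theorem \ref{th:B} and its corollaries. The letters $C,c$ denote positive constants that may change from line to line. They never depend on the homomorphism or representation under consideration.

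\subsection{Preliminaries}

We first compare spheres in $G_X$ with a random walk.

\begin{lemma}\label{le:transfer}
Let $\tG\ne1$. There is $\theta\in[(2|A|+2k)^{-1},1)$ such that
$$\mu(gf)=\theta^{|g|+|f|}\qquad(1\ne g\in\tG,\ 1\ne f\in F(X))$$
is an admissible measure on $G_X$, and $|\Sp_L|\ge\theta^{-L}$. Moreover, there is $c_0>0$ with the following property. For each $\delta\in(0,\frac12)$ there are $C,c$ such that for all $Z\subseteq G_X$
$$\frac{|Z\cap\Sp_L|}{|\Sp_L|}\le C2^{-cL}+CL\max\PP(fw_tg\in Z),$$
where the maximum is over $c_0L\le t\le L$, $f\in F(X)$, $g\in\tG$ with $|f|+|g|\le\delta L$.
\end{lemma}

\begin{proof}
Sizes of spheres are submultiplicative. So if the growth series of an infinite group has radius of convergence $z$, its spheres have at least $z^{-L}$ elements. Hence the growth series $\alpha,\beta$ of $\tG\smallsetminus\{1\}$ and $F(X)\smallsetminus\{1\}$ are unbounded on their intervals of convergence, and $\alpha(\theta)\beta(\theta)=1$ for some $\theta$ interior to both. Then $\mu$ is admissible.

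Each element of $G_X$ is uniquely a product $fs_1\cdots s_tg$ with $t\ge0$ and $s_i$ in the support of $\mu$, and the lengths of the factors add up. Thus the growth series of $G_X$ diverges at $\theta$. This gives $|\Sp_L|\ge\theta^{-L}$ and the lower bound on $\theta$. Finally,
$$\theta^L|Z\cap\Sp_L|=\sum_{f,g}\theta^{|f|+|g|}\sum_t\PP(fw_tg\in Z\cap\Sp_L).$$
The inner sum is at most $1$, so the terms with $|f|+|g|>\delta L$ contribute $O(2^{-cL})$. The other terms with $t<c_0L$ contribute at most $C\,\PP(|w_{\lceil c_0L\rceil}|\ge L/2)$, which is exponentially small if $c_0$ is small.
\end{proof}

Below, $S$ denotes a finite non-empty set of places of a global field $K$, containing the archimedean ones, and $\CO_S$ is the ring of $S$-integers.

\begin{lemma}\label{le:special}
Let $G$ be a finitely generated linear group of degree $m$ in characteristic $p\ge0$. There are a normal subgroup $G_1$ of finite index and integers $l,s_0$ such that for every $\Delta\le G$:
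\begin{itemize}
\item[1)] if $\Delta$ is virtually solvable, then $\Delta\cap G_1$ is solvable of derived length at most $l$;
\item[2)] otherwise $\Delta$ has a non-virtually solvable image in $\GL_m(\CO_S)$, for some global field of characteristic $p$ and some $S$ with $|S|\le s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Noether normalization, $G\le\GL_m(R)$ for a domain $R$ that is finite over a polynomial ring $R_1=R_0[t_1,\dots,t_r]$, where $R_0=\Z[1/N]$ or $\F_p[t_0]$. Choose a prime element $\varpi\in R_0$ and a maximal ideal $\mathfrak m$ of $R$ above $(\varpi,t_1,\dots,t_r)$. Let $G_1$ be the kernel of reduction modulo $\mathfrak m$.

For any prime $\mathfrak p\subseteq\mathfrak m$, the image of $G_1$ in $\GL_m(R/\mathfrak p)$ is residually finite nilpotent, by Krull's intersection theorem. A virtually solvable subgroup of this image is solvable, because its finite nilpotent quotients have bounded derived length. By Zassenhaus's theorem its derived length is at most some $l=l(m)$. Taking $\mathfrak p=0$ gives 1).

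For 2), choose $g\ne1$ in the $l$-th derived subgroup of $\Delta\cap G_1$, a non-zero entry $f$ of $g-1$, and $0\ne f_1\in fR\cap R_1$. Choose $c_i\in\varpi R_0$ with $f_1(c_1,\dots,c_r)\ne0$. By going down, there is a prime $\mathfrak p\subseteq\mathfrak m$ above $(t_1-c_1,\dots,t_r-c_r)$. Then $f\notin\mathfrak p$, so the image of $\Delta$ modulo $\mathfrak p$ is not virtually solvable. The domain $R/\mathfrak p\supseteq R_0$ is an $R_0$-module with boundedly many generators. Hence it lies in a ring $\CO_S$ with $|S|$ bounded.
\end{proof}

\begin{definition}
Fix $p\ge0$, $d\ge2$, $s\ge1$ and a normal subgroup $\Gamma_0$ of finite index in $\Gamma$. The class $\CR=\CR(p,d,s,\Gamma_0)$ consists of all representations $\psi:\Gamma\to\GL_d(K)$, over all global fields $K$ of characteristic $p$, such that:
\begin{itemize}
\item[(R1)] the Zariski closure of $\psi(\Gamma_0)$ is connected, semisimple and absolutely irreducible;
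\item[(R2)] for some $S$ with $|S|\le s$, all eigenvalues of all $\psi(g)$ are integral over $\CO_S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:reduce}
Given $\Gamma$ and $G$, there are finitely many classes $\CR$ such that for every $\varphi:\Gamma\to G$ with non-virtually solvable image, one of them contains a representation $\psi$ with $\ker\varphi\subseteq\ker\psi$.
\end{lemma}

\begin{proof}
Let $\Delta\le\GL_m(\CO_S)$ be the image of $\varphi(\Gamma)$ given by Lemma \ref{le:special}, and let $\mathbf G$ be its Zariski closure. Let $\mathbf H$ be the adjoint group of the quotient of $\mathbf G^\circ$ by its radical. It is non-trivial, of bounded dimension, and defined over the perfect closure $K'$ of $K$. It splits over an extension $K''/K'$ of bounded degree. Conjugation gives a homomorphism $\Delta\to\mathbf H(K'')\rtimes\Theta$, where $\Theta$ is the group of diagram automorphisms.

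Take the irreducible $\mathbf H$-module whose highest weight is the sum of the positive roots. Its dimension is bounded and at least $2$. The weight is $\Theta$-invariant, so the module extends to $\mathbf H\rtimes\Theta$, with $\Theta$ fixing a highest weight vector. This defines $\psi$. Since $|\Theta|$ is bounded, (R1) holds if $\Gamma_0$ is the intersection of all subgroups of $\Gamma$ of index at most this bound.

The representation $\psi$ is defined over a finite extension of $K$ of bounded separable degree, which has boundedly many places above $S$. On $\Delta\cap\mathbf G^\circ$ it is given by a morphism of algebraic groups. So its image is bounded at all other places, and (R2) follows.
\end{proof}

From now on we fix $\Gamma$, $\mu$ and one class $\CR$. We may assume $\mu(1)>0$. Indeed, the walk of length $2L$ with law $(\mu+\delta_1)/2$ has the law of $w_L$ after conditioning on an event of probability at least $1/(2L+1)$. Fix a finite subset $T\ni1$ of the support of $\mu$ that generates $\Gamma$ as a group.

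\subsection{Heights and seminorms}

In characteristic $0$ we normalize $|\cdot|_u$ to extend a standard absolute value of $\Q$. In characteristic $p$ we put $|z|_u=q_u^{-\mathrm{ord}_uz}$, where $q_u$ is the size of the residue field. The exponents in the product formula then lie between $1$ and $2s$.

Let $\psi\in\CR$ and $e=d^2$. The spans of the sets $\psi(T^i)$ increase strictly until they fill $M_d(K)$, so we can choose a basis $b_1,\dots,b_e$ of $M_d(K)$ in $\psi(T^e)$. Let $\pi(g)\in\GL_e(K)$ be the matrix of left multiplication by $\psi(g)$ in this basis. Then $\pi\cong\psi^{\oplus d}$, and
\begin{equation}\label{eq:pi}
\pi(g)=\big(\tr b_ib_j\big)^{-1}\big(\tr b_i\psi(g)b_j\big).
\end{equation}
Let $\tau$ be the tuple of traces $\tr\psi(g)$, $g\in T^{2e+1}$. By (\ref{eq:pi}), the entries of $\pi(t)^{\pm1}$, $t\in T$, are rational functions of $\tau$ of bounded degree, with bounded integer coefficients. Write $\mathrm{sp}_u$ for the spectral radius at the place $u$.

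\begin{lemma}\label{le:height}
There is $m_0\ge2e+1$ such that for every $\psi\in\CR$
$$H=H(\psi):=\max\{\log\mathrm{sp}_u\psi(g)\mid u\in S,\ g\in T^{m_0}\}\ge1.$$
\end{lemma}

\begin{proof}
Let $p>0$. The group $\pi(\Gamma)$ is infinite, so some entry of $\tau$ is not a constant. This entry has absolute value at least $2$ at some $u\in S$, and $m_0=2e+1$ works.

Let $p=0$. If $m_0=2e+1$ fails for $\psi$, then $\tau$ has bounded degree and bounded Weil height. By Northcott's theorem and (\ref{eq:pi}), this leaves finitely many possibilities for the character $\tr\psi:\Gamma\to\overline\Q$. Each of them takes infinitely many values on $\bigcup T^i$, since the trace form is non-degenerate and $\psi(\Gamma)$ is infinite. By Northcott's theorem again, one of these values has absolute value at least $2d$ at some place, necessarily in $S$. Enlarge $m_0$ to include one such element of $\bigcup T^i$ for each exceptional character.
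\end{proof}

For each $\psi$ fix $v\in S$ and $g_0\in T^{m_0}$ at which $H$ is attained.

Denote by $V_D$ the set of polynomials in $\Z[y_1,\dots,y_q]$ of degree at most $D$ in each variable, whose coefficients have absolute values summing to at most $2^D$. Thus $V_DV_{D'}\subseteq V_{D+D'}$ and $V_D\pm V_D\subseteq V_{D+1}$.

\begin{definition}
A {\em seminorm} is a multiplicative, subadditive map $\nu:\Z[y_1,\dots,y_q]\to[0,\infty)$ with $\nu(0)=0$ and $\nu(1)=1$. Its kernel is a prime ideal, and its {\em characteristic} is that of the quotient ring. For an integer $\kappa\ge1$, we call $\nu$ {\em $\kappa$-tame} if for all $D\ge1$ and $P\in V_D$, either $\nu(P)=0$ or $|\log\nu(P)|\le\kappa D$.
\end{definition}

Let $x(\psi)\in K^q$ be the list of entries of the matrices $\pi(t)^{\pm1}$, $t\in T$.

\begin{lemma}\label{le:tame}
There is $\kappa$ such that $P\mapsto|P(x(\psi))|_u^{1/H}$ is a $\kappa$-tame seminorm for all $\psi\in\CR$ and $u\in S$.
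\end{lemma}

\begin{proof}
It is subadditive because $H\ge1$. If $F$ is an integer polynomial of degree at most $CD$ with coefficients at most $2^{CD}$, then $F(\tau)\in\CO_S$, and $|F(\tau)|_u\le2^{CDH}$ for all $u\in S$. By the product formula, either $F(\tau)=0$ or $|F(\tau)|_u\ge2^{-CDH}$ for all $u\in S$. For $P\in V_D$, the value $P(x(\psi))$ is a quotient of two such values.
\end{proof}

We write $\nu_\psi$ for this seminorm when $u=v$.

\subsection{Approximation of tame seminorms}

The next statement does not involve groups. Its point is that the size of $\CN_i$ does not depend on $\CP_i$.

\begin{proposition}\label{pr:approx}
Given $q,\kappa$ and $\eps>0$, there are $J,C,D_0$ with the following property. Let $\CX$ be a set of $\kappa$-tame seminorms of the same characteristic, let $D\ge D_0$, and let $\CP_1,\dots,\CP_J\subseteq V_D$ be non-empty. Then there are sets $\CN_1,\dots,\CN_J\subseteq\CX$ with
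$$|\CN_i|\le D^C|\CP_1|\cdots|\CP_{i-1}|$$
such that for every $\nu\in\CX$ there are $i\le J$ and $\nu'\in\CN_i$ with
$$2^{-\eps D}\nu'(P)\le\nu(P)\le2^{\eps D}\nu'(P)\quad\text{for all }P\in\CP_i.$$
\end{proposition}

\begin{proof}
{\em Step 1. The energy.} For non-empty $\Sigma\subseteq\CX$ put $\|P\|_\Sigma=\sup_{\nu\in\Sigma}\nu(P)$. A set of polynomials is {\em $(\Sigma,t)$-separated} if $\|P-P'\|_\Sigma>2^t$ for any two distinct members. For a finite non-empty set $U$ of polynomials, let $h_\Sigma(U,t)$ be the logarithm of the largest size of a $(\Sigma,t)$-separated subset of $U$. Put
$$E_\Sigma(U)=\sum_{t\in\Z,\ t\ge-4\kappa D}h_\Sigma(U,t).$$
This is finite, and increasing in both $\Sigma$ and $U$. We claim that for $\Sigma'\subseteq\Sigma$ and any $U,W$
\begin{equation}\label{eq:sub}
h_\Sigma(U,t)-h_{\Sigma'}(U,t)\le h_\Sigma(W+U-U,t)-h_{\Sigma'}(W,t+2).
\end{equation}
Indeed, $U$ is covered by $2^{h_{\Sigma'}(U,t)}$ closed $\Sigma'$-balls of radius $2^t$ with centers in $U$. One of them, with center $P_0$, contains a $(\Sigma,t)$-separated set $U_0\subseteq U$ with $\log|U_0|$ at least the left side of (\ref{eq:sub}). Let $W_0\subseteq W$ be $(\Sigma',t+2)$-separated. The polynomials $Q+P-P_0$, with $Q\in W_0$ and $P\in U_0$, are then distinct and $(\Sigma,t)$-separated. For two of them with different $Q$ this follows from the triangle inequality for $\|\cdot\|_{\Sigma'}$, and for equal $Q$ it follows from the choice of $U_0$. This proves (\ref{eq:sub}).

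{\em Step 2. Varieties.} Let $Y$ be an integral closed subscheme of affine $q$-space over the prime field. Let $I(Y)\subset\Z[y_1,\dots,y_q]$ be the ideal of polynomials vanishing on $Y$, and put
$$r=r(Y)=\log|V_D\bmod I(Y)|\ge1.$$
Split the exponents of a polynomial in $V_{3D}$ into ranges of length $D$, and write its coefficients in base $2^{\lfloor D/2\rfloor}$. For large $D$, this expresses it as a combination of $C_1=7\cdot3^q$ members of $V_D$ with fixed multipliers. Hence
\begin{equation}\label{eq:doubling}
\log|V_{3D}\bmod I(Y)|\le C_1r.
\end{equation}

Call $(\Sigma,Y)$ a {\em pair} if $\Sigma\ne\emptyset$ and every $\nu\in\Sigma$ vanishes on $I(Y)$. Call it {\em dense} if, in addition, every $P\in V_{D+1}$ with $\|P\|_\Sigma=0$ lies in $I(Y)$. Put $W_i=V_{3D-i}$ for $1\le i<D$. Tameness and (\ref{eq:doubling}) give, for every pair,
\begin{equation}\label{eq:range}
0\le E_\Sigma(W_i)\le7\kappa C_1Dr.
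\end{equation}

For $P\in V_D$ and $a\in\Z\cup\{-\infty\}$ define the {\em slice}
$$\Sigma(P,a)=\{\nu\in\Sigma\mid\lfloor\log\nu(P)\rfloor=a\}.$$
For each $P$ at most $2\kappa D+2$ slices are non-empty. Suppose that $\Sigma'=\Sigma(P,a)$, that $a$ is finite, and that $(\Sigma',Y)$ is dense. Multiplicativity gives
$$h_{\Sigma'}(V_D,t-a)\le h_{\Sigma'}(PV_D,t)\le h_{\Sigma'}(V_D,t-a-1).$$
By tameness and density, $h_{\Sigma'}(V_D,t)=r$ for $t<-\kappa(D+1)$. Since $|a|\le\kappa D$, summing over $t$ yields
\begin{equation}\label{eq:shift}
ar\le E_{\Sigma'}(PV_D)-E_{\Sigma'}(V_D)\le(a+1)r.
\end{equation}

{\em Step 3. A tree of pairs.} Put $\eta=\eps/3$ and $J=(q+1)(\lceil7\kappa C_1/\eta\rceil+2)$, and let $D>J+2$. The root, at depth $1$, is $(\CX,\mathbb A^q)$. The children of a node $(\Sigma,Y)$ at depth $i\le J$ are defined as follows.

Case 1. The node is not dense. Choose $P\in V_{D+1}\smallsetminus I(Y)$ with $\|P\|_\Sigma=0$. The children are the pairs $(\Sigma',Y')$, where $Y'$ is an irreducible component of $Y\cap\{P=0\}$ and $\Sigma'$ is the set of $\nu\in\Sigma$ vanishing on $I(Y')$. Kernels of seminorms are prime, so these sets cover $\Sigma$.

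Case 2. The node is dense. A non-empty slice $\Sigma'=\Sigma(P,a)$ with $P\in\CP_i$ is {\em small} if $(\Sigma',Y)$ is not dense, or if
$$E_{\Sigma'}(W_{i+1})\le E_\Sigma(W_i)-\eta Dr.$$
The children are the pairs $(\Sigma',Y)$ with $\Sigma'$ small. Members of $\Sigma$ lying in no small slice are {\em regular} at this node. If there are any, put one of them into $\CN_i$.

By (\ref{eq:range}), a branch contains at most $7\kappa C_1/\eta+1$ dense nodes with a given $Y$. They are followed by at most one non-dense node, after which $\dim Y$ drops. So there are no nodes of depth greater than $J$, and every $\nu\in\CX$ is regular at some node.

By B\'ezout's inequality, every $Y$ in the tree has degree at most $(qD+q)^{q-\dim Y}$. Thus a node has at most $(qD+q)^q$ children in Case 1. It has at most $(2\kappa D+2)|\CP_i|$ children in Case 2. This gives the bound on $|\CN_i|$.

{\em Step 4. Regular seminorms are close.} Let $\nu$ be regular at a node $(\Sigma,Y)$ of depth $i$. Let $P\in\CP_i$, and let $\Sigma'=\Sigma(P,a)$ be the slice containing $\nu$. Then $(\Sigma',Y)$ is dense. If $a=-\infty$, it follows that $P\in I(Y)$, so all members of $\Sigma$ vanish at $P$.

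Suppose that $a$ is finite. For $U\subseteq V_{2D}$ we have $W_{i+1}+U-U\subseteq W_i$. Sum (\ref{eq:sub}) over $t$ with $W=W_{i+1}$, and use (\ref{eq:doubling}) for the two missing terms. Since $\Sigma'$ is not small,
$$0\le E_\Sigma(U)-E_{\Sigma'}(U)\le(\eta D+2C_1)r.$$
Applying this to $U=V_D$ and $U=PV_D$, we get from (\ref{eq:shift})
$$\Big|a-\frac{E_\Sigma(PV_D)-E_\Sigma(V_D)}{r}\Big|\le\eta D+2C_1+1.$$
The fraction does not depend on $\nu$. So for two seminorms regular at the same node, the values $\log\nu(P)$ differ by at most $2\eta D+4C_1+3$. This is at most $\eps D$ for large $D$.
\end{proof}

\subsection{Asymptotic properties of a single representation}\label{ss:one}

We begin with a uniform version of a standard argument of Furstenberg. Much stronger estimates of this kind are proved in \cite{BB}.

\begin{lemma}\label{le:anti}
Let $\mu$ be admissible on $\Gamma$ with $\mu(1)>0$, and let $r\ge1$, $\delta>0$. There is $l$ with the following property. If $\sigma:\Gamma\to\GL_r(F)$ is a representation over any field under which every subgroup of finite index spans $M_r(F)$, then $\PP(\sigma(w_l)\in W)\le\delta$ for every proper subspace $W\subset M_r(F)$.
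\end{lemma}

\begin{proof}
For $0\le n<r^2$ let $p_l(n)$ be the supremum of these probabilities over all such $\sigma$ and all $W$ of dimension at most $n$. It is non-increasing in $l$, and $p_l(0)=0$. Suppose that $n$ is minimal with $\alpha=\lim_lp_l(n)>0$. Choose $\sigma_l,W_l$ with $\dim W_l\le n$ and $\PP(\sigma_l(w_l)\in W_l)\to\alpha$.

Fix $i_0>2/\alpha$ and condition on the first $i_0$ increments. Each conditional probability is at most $p_{l-i_0}(n)$, which tends to $\alpha$. Hence
$$\PP\big(\sigma_l(w_{l-i_0})\in\sigma_l(g)^{-1}W_l\big)\to\alpha\quad\text{for every }g\in T^{i_0}.$$
By minimality of $n$, the intersection of two distinct subspaces of this form has probability $o(1)$. So for large $l$ there are at most $2/\alpha$ of them. Two consecutive members of the increasing sequence $\{\sigma_l(g)^{-1}W_l\mid g\in T^i\}$, $0\le i\le i_0$, therefore coincide, and $W_l$ has a finite $\Gamma$-orbit. Its stabilizer spans the matrix algebra, so $W_l$ is a left ideal. But $W_l$ is proper and contains an invertible matrix, a contradiction.
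\end{proof}

Over $K_v$ and its finite extensions we use the Euclidean norm if $v$ is archimedean, the maximum norm otherwise, and the associated operator norms. For $\psi\in\CR$ and $0\le j\le e$ put
$$N_j(g)=N_j^\psi(g)=\frac1H\log\big\|{\textstyle\bigwedge^j}\pi(g)\big\|.$$
By (R1), $\det\pi(g)$ is a root of unity, so $N_0=N_e=0$. The number $N_j(g)$ is subadditive in $g$ and concave in $j$, and $0\le N_j(g)\le C|g|$ by Lemma \ref{le:tame}.

\begin{proposition}\label{pr:LD}
There are $\gamma>0$ and numbers $\lambda_j=\lambda_j(\psi)$ such that:
\begin{itemize}
\item[1)] for each $\eps>0$ there are $C,c$ with $\PP(|N_j(w_t)-\lambda_jt|>\eps t)\le C2^{-ct}$ for all $\psi\in\CR$ and all $j,t$;
\item[2)] for each $\psi\in\CR$ there is $0<j<e$ with $\lambda_j\ge\gamma$ and $2\lambda_j-\lambda_{j-1}-\lambda_{j+1}\ge\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to prove 1) and a bound $\lambda_1\ge c$. Indeed, the sequence $\lambda_j$ is then concave with $\lambda_0=\lambda_e=0$, and 2) holds with $\gamma=c/e$.

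{\em Step 1. Passing to $\Gamma_0$.} The successive visits of $w_t$ to $\Gamma_0$ form a random walk. The return time has an exponential moment and mean $n_0=[\Gamma:\Gamma_0]$. So the new walk has an exponential moment, and its position at time $\lfloor t/n_0\rfloor$ is within $\eps t$ of $w_t$, except with exponentially small probability. Its increments generate $\Gamma_0$, because directed closed paths generate the fundamental group of the strongly connected Schreier graph. It stays at $1$ with positive probability, and it can reach every positive power of $g_0^{n_0}$. It is therefore enough to treat this walk, which we call $w_t$ for the rest of the proof.

{\em Step 2. Norms are usually almost multiplicative.} Over a finite extension of $K_v$, an isometric change of basis makes $\bigwedge^j\pi|_{\Gamma_0}$ block triangular with absolutely irreducible diagonal blocks. Let $\sigma$ be a block, of size $r$. By (R1), $\det\sigma=1$ and Lemma \ref{le:anti} applies to $\sigma$. The function $f(g)=H^{-1}\log\|\sigma(g)\|$ satisfies
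$$0\le f(g)\le C|g|,\qquad f(g^{-1})\le(r-1)f(g).$$
We claim that for each $\delta>0$ there are $l$ and $C_\delta$, independent of $\psi$, such that for all $g,g'\in\Gamma_0$
\begin{equation}\label{eq:mult}
\PP\big(f(gw_lg')\ge f(g)+f(g')-C_\delta\big)\ge1-\delta.
\end{equation}

Take $l$ from Lemma \ref{le:anti} for $\delta/2$, and $m$ with $\PP(|w_l|>m)\le\delta/2$. Suppose that $\sigma(h_1),\dots,\sigma(h_{r^2})$ is a basis of the matrix algebra and $|h_a|\le m$. Then $\det(\tr\sigma(h_ah_b))\ne0$. Each trace here is a sum of products of eigenvalues of $\psi(h_ah_b)$. So this determinant lies in an extension of $K$ of bounded degree and is integral over $\CO_S$. By Lemma \ref{le:tame} it has absolute value at most $2^{CH}$ at the places above $S$. By the product formula it has absolute value at least $2^{-CH}$ at each of them.

Up to sign, this determinant is the square of the determinant of the coordinates of the $\sigma(h_a)$. By Cramer's rule, every matrix unit $E$ is therefore a combination of the $\sigma(h_a)$ with coefficients of absolute value at most $2^{CH}$. Some matrix unit satisfies $\|\sigma(g)E\sigma(g')\|\ge\|\sigma(g)\|\,\|\sigma(g')\|/r$. Hence $f(gh_ag')\ge f(g)+f(g')-C_\delta$ for some $a$. Thus the images of the elements of length at most $m$ that violate this inequality span a proper subspace, and (\ref{eq:mult}) follows.

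{\em Step 3. Deviations for one block.} Let $a_m=\EE f(w_m)\le Cm$ and $\lambda(\sigma)=\lim a_m/m$. Write $w_{l+m}=hu$, where $h$ is the product of the first $l$ increments. Given $u$, we have $f(ghu)-f(g)\ge f(u)-C_\delta$ with probability at least $1-\delta$. In any case $f(ghu)-f(g)\ge-(r-1)f(u)-C|h|$. After enlarging $C_\delta$, we obtain for all $g$ and $m$
\begin{equation}\label{eq:drift}
(1-r\delta)a_m-C_\delta\le\EE\big[f(gw_{l+m})-f(g)\big]\le a_m+C_\delta.
\end{equation}
Summing along the walk shows that $(l+m)\lambda(\sigma)$ lies between the same bounds. Given $\eps$, choose $\delta$ and then $m$ so that the bounds differ by at most $\eps(l+m)$.

Observe $f(w_t)$ at times divisible by $l+m$. Its increments have conditional means within $\eps(l+m)$ of $(l+m)\lambda(\sigma)$. Their absolute values are dominated by independent copies of $C|w_{l+m}|$, which has an exponential moment. The exponential Chebyshev inequality now gives
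\begin{equation}\label{eq:block}
\PP(|f(w_t)-\lambda(\sigma)t|>3\eps t)\le C2^{-ct}.
\end{equation}

{\em Step 4. Proof of 1).} Let $\lambda_j$ be the largest $\lambda(\sigma)$ among the blocks of $\bigwedge^j\pi$. The lower estimate for $N_j(w_t)$ follows from (\ref{eq:block}).

Outside an exponentially unlikely event, each of $s_1,\dots,s_t$ has length at most $\eps t$, and
$$f(s_{a+1}\cdots s_b)\le\lambda_j(b-a)+C\eps t$$
for all blocks and all $0\le a<b\le t$. Here we use (\ref{eq:block}) when $b-a\ge\eps t$, and the exponential moment otherwise. Write the matrix of each increment as its block diagonal part plus its strictly triangular part, and expand the product. There are at most $(t+1)^C$ non-zero terms, and each has boundedly many strictly triangular factors. Hence $N_j(w_t)\le\lambda_jt+C\eps t+C\log(t+1)$, with $C$ independent of $\eps$. This proves 1).

{\em Step 5. Positivity.} For $j=1$ each block is isomorphic to $\psi|_{\Gamma_0}$. So $z=g_0^{n_0m_1}$ satisfies $f(z)\ge m_1$ for every $m_1\ge1$. Take $\delta=1/(4r)$ and fix $m_1\ge10C_\delta+8$. Since $g_0$ ranges over a finite set, there is $l'$ with $\PP(w_{l'}=z)\ge c$ for all $\psi$.

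Cut the increments of $w_m$ into groups of $l+l'+l$. For $m$ large, independently of $\psi$, the middle part of some group has product $z$ with probability at least $1/2$. Condition on all middle parts and take the first such group. Then $w_m=ghzh'g'$, where $h,h'$ are copies of $w_l$ independent of each other and of $(g,g')$. Two applications of (\ref{eq:mult}) give $f(w_m)\ge m_1-2C_\delta$ with conditional probability at least $1/2$. Thus $a_m\ge2C_\delta+2$, and (\ref{eq:drift}) gives $\lambda_1\ge1/(l+m)$.
\end{proof}

\subsection{Satisfiability of random equations}

We need the following form of the avalanche principle \cite{GS}. Over a non-archimedean field, singular values are those given by the Cartan decomposition.

\begin{lemma}\label{le:aval}
Let $A_1,\dots,A_n$ be invertible matrices over a local field, and let $0<\alpha\le1$. Suppose that the second singular value of $A_i$ is at most $\alpha^2\|A_i\|/16$, and that $\|A_iA_{i+1}\|\ge\alpha\|A_i\|\|A_{i+1}\|$, for all $i$. Then $\|A_1\cdots A_n\|\ge(\alpha/2)^n\prod\|A_i\|$.
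\end{lemma}

\begin{proof}
Normalize $\|A_i\|=1$ and put $\beta=\alpha^2/16$. Write $A_i=u_if_i+E_i$, where $u_i$ is a unit vector, $f_i$ is a unit covector, and $\|E_i\|\le\beta$. Then $|f_i(u_{i+1})|\ge\alpha-2\beta$. If $z=u_{i+1}+y$ with $\|y\|\le\alpha/4$, then $|f_i(z)|\ge\alpha/2$, and $A_iz=f_i(z)(u_i+y')$ with $\|y'\|\le4\beta/\alpha=\alpha/4$. Iterate, starting from $A_nz_0$, where $z_0$ is a unit vector with $f_n(z_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By Lemma \ref{le:reduce} it suffices to prove the two statements simultaneously for all $\psi\in\CR$, in place of $\varphi$. Take $\gamma$ from Proposition \ref{pr:LD} and put $\eps=\gamma/40$. Choose $c_1,C_1,C_2,C_3$, with $C_2$ an integer, so that the following hold for all large $\ell$ and all $\ell\le t\le4\ell$.
\begin{itemize}
\item[(a)] For each $\psi$, with probability at least $1-2^{-c_1\ell}$ we have $|N_j(w_t)-\lambda_jt|\le\eps\ell$ for all $j$.
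\item[(b)] $\PP(|w_t|>C_1\ell)\le2^{-c_1\ell}$.
\item[(c)] The minors of the matrices $\pi(g)$, $g\in B_{C_1\ell}$, are the values at $x(\psi)$ of at most $2^{C_3\ell}$ polynomials in $V_{C_2\ell}$, which do not depend on $\psi$.
\end{itemize}
Let $J$ be given by Proposition \ref{pr:approx} for the accuracy $\eps/C_2$. Fix an integer $M\ge\max\{2,4C_3/c_1\}$, and put
$$\ell_i=M^i\lfloor L/(2M^J)\rfloor\quad(1\le i\le J),\qquad D=C_2\ell_J.$$
Let $\CP_i\subseteq V_D$ consist of the polynomials in (c) for $\ell=\ell_i$, raised to the power $\ell_J/\ell_i$. Apply Proposition \ref{pr:approx} to the seminorms $\nu_\psi$. Choosing one representation for each selected seminorm, we get sets $\CN_i\subseteq\CR$ with
$$|\CN_i|\le D^C2^{C_3(\ell_1+\dots+\ell_{i-1})}\le D^C2^{c_1\ell_i/2}.$$
The norm of a matrix is comparable to its largest entry, and $H\ge1$. Hence, for large $L$, every $\psi\in\CR$ admits $i$ and $\psi'\in\CN_i$ with
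\begin{equation}\label{eq:close}
|N_j^\psi(g)-N_j^{\psi'}(g)|\le2\eps\ell_i\quad\text{for all $j$ and all }g\in B_{C_1\ell_i}.
\end{equation}
The sets $\CN_i$ do not depend on the random walk.

For each $i$, cut $w_L$ into $\lfloor L/\ell_i\rfloor\ge2$ consecutive {\em pieces}, each a product of between $\ell_i$ and $2\ell_i$ increments. The {\em test elements} of level $i$ are the pieces and the products of two different pieces. In the symmetric case we also cut $w_L'$, and allow each piece in a test element to be inverted. There are boundedly many test elements. Each test element $u$ has the law of $w_{t(u)}$, where $t(u)\in[\ell_i,4\ell_i]$ is its number of increments.

By (a), (b) and the bound on $|\CN_i|$, the following event has probability $1-O(2^{-cL})$: for all $i$, every test element $u$ of level $i$ lies in $B_{C_1\ell_i}$ and satisfies the inequalities in (a) for every $\psi'\in\CN_i$. Assume that this event occurs.

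Let $\psi\in\CR$ be arbitrary. Choose $i$ and $\psi'$ as in (\ref{eq:close}), and put $\ell=\ell_i$. Then
$$|N_j^\psi(u)-\lambda_j(\psi')t(u)|\le3\eps\ell$$
for all $j$ and all test elements $u$ of level $i$. Take the index $j$ given by Proposition \ref{pr:LD} for $\psi'$. For different pieces $u,u'$, writing $N_j=N_j^\psi$, we get
\begin{gather*}
N_j(u)\ge37\eps\ell,\qquad 2N_j(u)-N_{j-1}(u)-N_{j+1}(u)\ge28\eps\ell,\\
N_j(uu')\ge N_j(u)+N_j(u')-9\eps\ell.
\end{gather*}
The second inequality says that the first two singular values of $\bigwedge^j\pi(u)$ have ratio at least $2^{28\eps\ell H}$. So Lemma \ref{le:aval} applies with $\alpha=2^{-9\eps\ell H}$. For any product of $n$ pieces in which neighbors are different pieces, it gives
\begin{equation}\label{eq:long}
N_j(u_1\cdots u_n)\ge n(28\eps\ell-1)\ge n\gamma\ell/2.
\end{equation}
In particular $N_j(w_L)\ge\gamma L/4$. Since $N_j(g)\le C|g|$, this proves 1).

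In the symmetric case (\ref{eq:long}) also holds when some pieces are inverted. A non-trivial reduced word in $w_L,w_L'$ is a product of this kind, so it is not killed by $\psi$. This proves 2).
\end{proof}

\begin{corollary}\label{co:sat}
Let $G$ be a finitely generated linear group.
\begin{itemize}
\item[1)] If $G$ is not virtually solvable, then $SAT(G,k)$ is exponentially negligible for every $k\ge1$.
\item[2)] Let $n\ge2$. For all $w\in F_n$ outside an exponentially negligible set, every homomorphism $\langle x_1,\dots,x_n\mid w\rangle\to G$ has virtually solvable image.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Gamma$ be $G_X$ or $F_n=\Z*F_{n-1}$. Let $Z$ be the union of the kernels of all $\varphi:\Gamma\to G$ with non-virtually solvable image. In case 1) it contains $SAT(G,k)$. If $fw_tg\in Z$, then $\varphi(w_t)=\varphi(f^{-1}g^{-1})$ for some such $\varphi$. By Theorem \ref{th:B} and Lemma \ref{le:transfer}, with $\delta$ small, $Z$ is exponentially negligible.
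\end{proof}

In the uniform Tits alternative the two free words depend on the generating tuple. Within a given $G$ they can be chosen once and for all.

\begin{corollary}\label{co:word}
Let $G$ be a finitely generated linear group and $n\ge2$. There are $u_1,u_2,w\in F_n$ such that for every $\bar g\in G^n$ the following are equivalent:
\begin{itemize}
\item[1)] $\langle\bar g\rangle$ is not virtually solvable;
\item[2)] $u_1(\bar g)$ and $u_2(\bar g)$ generate a free group of rank $2$;
\item[3)] $w(\bar g)\ne1$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{th:B} for the simple random walk on $F_n$ gives $u_1,u_2$ for which 1) implies 2). Take $G_1$ and $l$ from Lemma \ref{le:special}, and put $N=[G:G_1]$. Let $\omega\ne1$ lie in the $l$-th derived subgroup of $F_2$, and put $w=\omega(u_1^N,u_2^N)$. Then 2) implies 3), and 3) implies 1) by Lemma \ref{le:special}.
\end{proof}

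\section{Equations in virtually solvable linear groups}\label{se:solv}

In this section $G\ne1$ is a finitely generated virtually nilpotent-by-abelian group. By the Lie--Kolchin theorem this covers the finitely generated virtually solvable linear groups. There is a nilpotent normal subgroup $N$ of $G$ such that $Q=G/N$ has a normal subgroup $\Lambda\cong\Z^b$ of finite index $n$. Here the constants $C,c$ do not depend on $k$, and $L$ is large in terms of $k$.

\subsection{Slots and patterns}

Let $w$ be uniformly distributed on the sphere $\Sp_L\subset G_X$. Choose three disjoint subsets $X_1,X_2,X_3$ of $X$, each divided into $\lfloor k/6\rfloor$ pairs $\{x,x'\}$. A {\em slot} of such a pair is a syllable of $w$, in the normal form of $\tG*F(X)$, that equals $x$ or $x'$. The {\em skeleton} of $w$ is obtained by replacing each slot by a symbol $\square_x$ that records only its pair. Given the skeleton, the contents of the slots are independent fair choices. We put $\xi=1$ if a slot contains $x$, and $\xi=0$ if it contains $x'$.

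Fix $1\ne a\in\tG$ and elements $z_1,\dots,z_b\in\tG$ that map to a basis of $\Lambda$. Put $m=\lfloor c\log L/\log k\rfloor$ with $c$ small. Group the pairs of $X_1$ into $\lfloor k/6n\rfloor$ disjoint lists $(x_1,\dots,x_n)$, naming each pair by its unprimed member. We consider the {\em patterns}
\begin{align}
&a\,\square_{x_1}\,a\,\square_{x_2}\cdots a\,\square_{x_n}&&\text{for each list in }X_1,\label{eq:pat1}\\
&a\,\square_x\,(z_1\square_x)^m\cdots(z_b\square_x)^m&&\text{for each pair in }X_2\cup X_3.\label{eq:pat2}
\end{align}

\begin{lemma}\label{le:patterns}
With probability tending to $1$ as $L\to\infty$, every pattern has at least $\sqrt L$ disjoint occurrences in the skeleton.
\end{lemma}

\begin{proof}
Consider the walk of Lemma \ref{le:transfer}. A string of consecutive increments of the right length spells a given pattern with probability at least $\theta^{C(m+1)}\ge L^{-1/4}$, by the choice of $m$. For $t\ge c_0L$, Chernoff's inequality shows that $w_t$ has fewer than $\sqrt L$ disjoint occurrences with probability at most $2^{-\sqrt L}$. Now apply Lemma \ref{le:transfer}.
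\end{proof}

From now on we condition on a skeleton with this property.

\subsection{Fox derivatives}

Given values of the variables in $Q$, let $\partial_x\in\Z[Q]$ be the Fox derivative of $w$ with respect to $x$ at these values. Each occurrence $w=uxu'$ contributes the value of $u$, and each occurrence $w=ux^{-1}u'$ contributes minus the value of $ux^{-1}$.

\begin{proposition}\label{pr:fox}
Let $j\in\{2,3\}$. Fix the contents of all slots outside $X_j$. Give the variables outside $X_j$ any values in $Q$ of length at most $L^{2b+2}$, and give those in $X_j$ the value $1$. Then
$$\sum_{x\in X_j}\partial_x\,\Z[Q]=\Z[Q]$$
with probability at least $1-\eps_k$ for all $L\ge L_k$, where $\eps_k\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
We use only the unprimed variables. The values of the prefixes of $w$ do not depend on the slots of $X_j$. So $\partial_x$ is a constant plus $\sum\xi q$, where the sum is over the slots of the pair of $x$, and $q\in Q$ is the value of the prefix before the slot. In particular the $\partial_x$ are independent.

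The ring $\Z[Q]$ is a free right $\Z[\Lambda]$-module on coset representatives $g$. Left multiplication by $f$ is thus an $n\times n$ matrix $M(f)$ over $\Z[\Lambda]$. For $z\in\Lambda$ it is diagonal, with entries $z^g=g^{-1}zg$. A {\em point} of characteristic $p\ge0$ is a homomorphism $y$ from $\Lambda$ to the multiplicative group of the algebraic closure of the prime field. Write $M_y(f)$ for $M(f)$ evaluated at $y$. It suffices to show that the matrices $M_y(\partial_x)$, placed side by side, have rank $n$ at every point. Indeed, the cokernel then vanishes modulo every maximal ideal of $\Z[\Lambda]$, and so is zero.

{\em Step 1. One point.} For $p>0$ put
$$\delta(y)=\min_g\max_{1\le i\le b}[\F_p(y(z_i^g)):\F_p].$$
Put $\delta(y)=1$ if $p=0$ or $b=0$, and read $1/p$ as $0$ if $p=0$. We claim that for every row vector $\phi\ne0$
\begin{equation}\label{eq:LO}
\PP(\phi M_y(\partial_x)=0)\le\beta(y):=(1/p+L^{-1/5})^{\delta'},\qquad\delta'=\min\{\delta(y),m\}.
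\end{equation}
For $p=0$ this follows from the Erd\H os--Littlewood--Offord inequality \cite{Er}: a random subsum of $R$ non-zero vectors takes a given value with probability $O(R^{-1/2})$.

Let $p>0$, and take $R=\lceil\sqrt L\rceil$ disjoint occurrences of (\ref{eq:pat2}). At the first slot of an occurrence, the vector $\phi M_y(q)$ has a non-zero coordinate $g$. Along the $z_i$-part of the pattern this coordinate is multiplied repeatedly by $y(z_i^g)$. So each occurrence supplies $\delta'$ vectors $\phi M_y(q)$ that are linearly independent over $\F_p$. By Fourier inversion, the probability in (\ref{eq:LO}) is at most the average over $\F_p$-linear forms $\chi$ of $\prod|\cos(\pi\chi(\phi M_y(q))/p)|$, the product being over these $R\delta'$ vectors. H\"older's inequality over the $R$ occurrences bounds this average by
$$\Big(\frac1p\sum_{t=0}^{p-1}|\cos(\pi t/p)|^R\Big)^{\delta'}\le(1/p+CR^{-1/2})^{\delta'}.$$
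This proves (\ref{eq:LO}).

Form $2b+2$ disjoint {\em batches} of $nk_1$ unprimed variables of $X_j$, with $k_1\ge ck$. A batch {\em fails} at $y$ if its matrices have joint rank less than $n$ at $y$. Reveal a batch in $n$ groups of $k_1$ variables. While the rank is less than $n$, choose $\phi\ne0$ annihilating the matrices revealed so far. By (\ref{eq:LO}), the next group raises the rank except with probability $\beta(y)^{k_1}$. So a batch fails at $y$ with probability at most $n\beta(y)^{k_1}$.

{\em Step 2. Special points.} Call $y$ {\em special} if $0<p\le L^{1/10}$ and $\delta(y)<m$. Then $\beta(y)\le p^{-\delta(y)/2}$. There are at most $n(2p^\delta)^b$ points of characteristic $p>0$ with $\delta(y)=\delta$. So the first batch fails at some special point with probability at most
$$\sum_p\sum_{\delta\ge1}n^2(2p^\delta)^bp^{-\delta k_1/2},$$
which tends to $0$ as $k\to\infty$.

{\em Step 3. Other points.} A batch fails at a given non-special point with probability at most $L^{-ck/\log k}$. Fix a characteristic $p$, and reveal $b+1$ batches one at a time. The set of points at which all revealed batches fail is defined by Laurent polynomials of degree at most $L^C$. By B\'ezout's inequality it has at most $L^C$ irreducible components.

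Choose a non-special point in each component that has one. All components of positive dimension do, since there are finitely many special points. Except with probability $L^{C-ck/\log k}$, the next batch fails at none of the chosen points. It then lowers the dimension of every positive-dimensional component and removes every non-special isolated point. Hence, except with probability $L^{C-ck/\log k}$, there is no non-special point of characteristic $p$ at which all $b+1$ batches fail.

Apply this to the first $b+1$ batches with $p=0$. Their $n\times n$ minors then have no common zero in characteristic $0$. These minors have degrees and coefficients at most $L^C$. In a fixed number of variables, the degrees in the Nullstellensatz are polynomial in the degrees of the equations \cite{Ko}. So $1$ is a combination of the minors with multipliers over $\Q$ of degree at most $L^C$. By Cramer's rule, the ideal they generate in $\Z[\Lambda]$ contains a positive integer of logarithm at most $L^C$.

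Only the prime divisors $p$ of this integer remain, and there are at most $L^C$ of them. Apply the same argument to each, using the other $b+1$ batches. The total probability of failure in this step is at most $L^{C-ck/\log k}$. For large $k$ it tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Satisfiability of random equations}

\begin{theorem}\label{th:solvable}
If $G$ is finitely generated and virtually nilpotent-by-abelian, then $\underline\rho(SAT(G,k))\to1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
It suffices to work on spheres. We solve $w=1$ successively in $Q/\Lambda$, in $Q$ and in $G$, using $X_1$, $X_2$ and $X_3$.

Let $Q/\Lambda=\{g_1,\dots,g_n\}$. Given a list $(x_1,\dots,x_n)$ in $X_1$, send $x_i$ to $a^{-i}g_ia^i$ and all other variables to $1$. An occurrence of (\ref{eq:pat1}) then has the value $g_1^{\xi_1}\cdots g_n^{\xi_n}a^n$, which equals each element of $Q/\Lambda$ with probability at least $2^{-n}$. There are at least $\sqrt L$ independent occurrences, so the value of $w$ is asymptotically uniform. In particular it is $1$ with probability at least $1/2n$. Different lists give independent trials. So we find a solution in $Q/\Lambda$, except with probability $(1-1/2n)^{\lfloor k/6n\rfloor}$. Lift it to values of bounded length in $Q$, keeping $X_2\cup X_3$ at $1$. These values depend only on the skeleton and the slots of $X_1$.

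Now the value of $w$ lies in $\Lambda$ and has length $O(L)$. Giving the variables $x\in X_2$ values $m_x\in\Lambda$ changes it by $\sum\partial_xm_x$, where $Q$ acts on $\Lambda$ by conjugation. By Proposition \ref{pr:fox}, with probability at least $1-\eps_k$ this sum takes every value in $\Lambda$. So $w=1$ in $Q$ becomes a solvable system of $b$ integer linear equations, of rank $b$, with coefficients $O(L)$. Choose a non-zero $b\times b$ minor, reduce the other unknowns modulo it, and apply Cramer's rule. This gives a solution of length at most $L^{2b+2}$. We choose it depending only on the skeleton and the slots of $X_1\cup X_2$.

Lift these values to $G$. By Proposition \ref{pr:fox}, with probability at least $1-\eps_k$ the derivatives $\partial_x$, $x\in X_3$, generate $\Z[Q]$ as a right ideal. Suppose that the value of $w$ lies in the term $\gamma_i(N)$ of the lower central series. Replacing the value of each $x\in X_3$ by $m_xx$, with $m_x\in\gamma_i(N)$, changes the class of $w$ in the $\Z[Q]$-module $\gamma_i(N)/\gamma_{i+1}(N)$ by $\sum\partial_xm_x$. It does not change the $\partial_x$. So the value of $w$ can be moved into $\gamma_{i+1}(N)$. Since $N$ is nilpotent, finitely many such steps give a solution in $G$.
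\end{proof}

\end{document}
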